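\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\TR}{{\mathbb T}^{N}_{\cR}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dd}{\,{\tt d}}

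\begin{document}

\title[Two-point mixtures and the Schur class]{Two-point mixtures and the
matrix-valued Schur class over finitely connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the continuous Agler decomposition of Ball
and Guerra Huam\'an for matrix-valued Schur functions on a finitely connected
planar domain. The representing measure is built in finitely many steps, each of
which either averages two matrix measures or splits one into two. The proof uses
neither Choquet theory nor a prior analysis of extreme points. The same
construction yields the integral representation of the matrix-valued Herglotz
class and the description of the extreme points of a linearly constrained set of
normalized matrix measures.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The Schur class of the unit disk consists of the holomorphic functions whose
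values are contractive matrices. A holomorphic function $S$ belongs to it exactly
when
\[
 I-S(z)S(w)^{*}=(1-z\overline{w})K(z,w)
\]
for a positive kernel $K$, so the single function $z$ serves as a test function
for the whole class. Agler \cite{Agler} introduced decompositions of this kind on
the polydisk, with one term for each coordinate. On a bounded planar domain $\cR$
with $m$ holes the sum becomes an integral. For scalar functions such a formula
was found by Dritschel and McCullough \cite{DM} in their work on the spectral set
problem (see also \cite{AHR}); the test functions are then indexed by the product
of the boundary curves.

Ball and Guerra Huam\'an \cite{BG} found the $N\times N$ matrix analogue. Their
test functions $S_{\sigma}$ are indexed by a set $\TR$ of finitely supported
matrix measures $\sigma$ on $\partial\cR$ whose weights satisfy a weak
independence condition. The definitions are recalled in Sections
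\ref{S:measures}--\ref{S:Schur}.

\begin{theorem}[{\cite[Theorem 5.4]{BG}}]\label{T:main}
Let $S\colon\cR\to{\mathbb C}^{N\times N}$ be holomorphic, with $\|S(z)\|<1$ for
all $z\in\cR$. There are a Borel probability measure $\nu$ on $\TR$ and
$N\times N$ matrices $H_{\sigma}(z)$, holomorphic in $z$ for each $\sigma$ and
bounded and measurable in $\sigma$ for each $z$, such that for $z,w\in\cR$
\begin{equation}\label{Agler}
 I-S(z)S(w)^{*}=\int_{\TR}H_{\sigma}(z)
 \bigl(I-S_{\sigma}(z)S_{\sigma}(w)^{*}\bigr)H_{\sigma}(w)^{*}\dd\nu(\sigma).
\end{equation}
\end{theorem}

As in the scalar case, the Cayley transform and the Poisson integral lead to a
convex set $\cC$ of positive matrix measures subject to finitely many linear
constraints, and the task is to write each member of $\cC$ as an average of
members of $\TR$. In \cite{BG} this is done by showing that the extreme points of
$\cC$ have finite support, classifying them, and applying Choquet's theorem
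\cite{Phelps}. A further computation with automorphisms of the matrix ball
removes a normalization of $S$. The companion paper \cite{BG2} draws on the same
analysis of extreme points. In the unconstrained case the extreme points were
found by Arveson \cite[Theorem 1.4.10]{Arv}, and the integral representation in
\cite{CDS} again rests on Choquet's theorem.

Our purpose is to show that the average can be written down directly. Start from
the expression of a measure as an average of point masses. The point masses
violate the constraints, but one constraint can be restored by \emph{pairing}
the terms that overshoot it with those that undershoot it. Pairing preserves the
constraints already restored and only doubles the number of atoms. Once all the
constraints hold, we \emph{split} each term whose weights are not weakly
independent into two terms of smaller total rank. Both processes stop after a
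number of rounds bounded in terms of $m$ and $N$. Thus no compactness or
separation theorem is applied to $\cC$, and its extreme points play no role in
the proof; their classification comes out as a corollary. A constant congruence
replaces the automorphisms of the matrix ball. Apart from basic measure theory,
complex analysis and linear algebra, we quote only the scalar Poisson
representation, which also underlies the definition of the test functions.

Each of the two operations has a history. One pairing step is the classical
formula that writes a centered distribution on the line as a mixture of centered
two-point distributions, familiar from the Skorokhod embedding
\cite[Chapter 14]{Kal}; see also \cite{Pinelis}, and \cite{Dom} for a formula in
the plane. That scalar measures with finitely many prescribed moments are mixtures
of finitely supported ones is known from the work of von Weizs\"acker and Winkler
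\cite{WW,Winkler} (see \cite{HKW} for a recent treatment of the extreme points).
Splitting is the usual proof of Minkowski's theorem in finite dimensions, and was
applied to finitely supported matrix measures by D'Ariano, Lo Presti and Perinotti
\cite[Appendix A]{DLP}. What we add is the observation that iterated pairing
reduces the whole problem to this finite-dimensional situation.

Section \ref{S:mixtures} contains the pairing lemma, and Section
\ref{S:measures} the splitting lemma and the decomposition of constrained matrix
measures. Section \ref{S:Herglotz} transfers the result to the Herglotz class,
and Section \ref{S:Schur} completes the proof of Theorem \ref{T:main}. Numbered
references to \cite{BG} follow the arXiv version.

\section{General mixtures of finitely supported measures}\label{S:mixtures}

Let $X$ be a measurable space, and write $\mu(f)=\int_{X}f\dd\mu$ for a scalar or
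matrix measure $\mu$. A \emph{random measure with $n$ atoms} is a family
\[
 \xi_{\omega}=\sum_{j=1}^{n}W_{j}(\omega)\,\delta_{x_{j}(\omega)}
\]
indexed by a probability space $(\Omega,P)$, where the points $x_{j}$ are
measurable in $\omega$ and the weights $W_{j}\ge0$ (scalars or matrices) are
bounded and measurable in $\omega$. Points may repeat and weights may vanish. We
say that $\xi$ has \emph{mean} $\mu$ if
$\int_{\Omega}\xi_{\omega}(f)\dd P(\omega)=\mu(f)$ for all bounded measurable $f$.

\begin{lemma}[Pairing]\label{L:pair}
Let $\tau$ be a probability measure on $X$ and let $g_{1},\dots,g_{d}$ be bounded
measurable real functions. There is a random probability measure $\rho$ with
$2^{d}$ atoms and mean $\tau$ such that $\rho_{\omega}(g_{k})=\tau(g_{k})$ for
every $\omega$ and $k=1,\dots,d$.
\end{lemma}

\begin{proof}
For $d=0$ take $(\Omega,P)=(X,\tau)$ and $\rho_{x}=\delta_{x}$. Suppose that
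$\rho$ has been found for $g_{1},\dots,g_{d-1}$, and put
$h(\omega)=\rho_{\omega}(g_{d})-\tau(g_{d})$. Let $\Omega_{+}$, $\Omega_{-}$,
$\Omega_{0}$ be the sets where $h$ is positive, negative and zero. Since $h$ has
integral zero,
\[
 c:=\int_{\Omega_{+}}h\dd P=-\int_{\Omega_{-}}h\dd P .
\]
Keep $P$ and $\rho$ on $\Omega_{0}$, padding $\rho$ with zero weights. If $c=0$,
discard the null set $\Omega_{+}\cup\Omega_{-}$. Otherwise replace
$\Omega_{+}\cup\Omega_{-}$ by the set of pairs
$(a,b)\in\Omega_{+}\times\Omega_{-}$, with
\begin{equation}\label{pair}
 \rho'_{a,b}=\frac{h(a)\rho_{b}-h(b)\rho_{a}}{h(a)-h(b)},\qquad
 {\tt d}P'(a,b)=\frac{h(a)-h(b)}{c}\dd P(a)\dd P(b).
\end{equation}
The measure $\rho'_{a,b}$ is a convex combination of $\rho_{a}$ and $\rho_{b}$.
It is therefore a probability measure with $2^{d}$ atoms satisfying the first
$d-1$ constraints, and the coefficients are chosen so that it satisfies the last
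one. By Fubini's theorem,
\[
 \int_{\Omega_{+}\times\Omega_{-}}\rho'_{a,b}(f)\dd P'(a,b)
 =\int_{\Omega_{-}}\rho_{b}(f)\dd P(b)+\int_{\Omega_{+}}\rho_{a}(f)\dd P(a).
\]
So the mean is unchanged, and the choice $f=1$ shows that the new space has total
mass one.
\end{proof}

\section{A decomposition of constrained normalized matrix measures}
\label{S:measures}

Let $X$ be a compact Hausdorff space, let $\phi_{1},\dots,\phi_{m}$ be continuous
real functions on $X$, and put $\phi_{0}=1$. Denote by $\cC$ the convex set of
positive $N\times N$ matrix-valued regular Borel measures $\mu$ on $X$ with
\begin{equation}\label{constraints}
 \mu(\phi_{0})=I,\qquad \mu(\phi_{1})=\dots=\mu(\phi_{m})=0 .
\end{equation}
Subsets of $\cC$ carry the weak-$*$ topology.

\begin{definition}\label{D:E}
Given points $\bx=(x_{1},\dots,x_{n})$ of $X$ and positive semidefinite matrices
$\bw=(W_{1},\dots,W_{n})$, put $\mu_{\bx,\bw}=\sum_{j}W_{j}\delta_{x_{j}}$ and let
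$Q_{j}$ be the orthogonal projection onto $\Ran W_{j}$. Let $\cN(\bx,\bw)$ be the
real vector space of tuples $\bT=(T_{1},\dots,T_{n})$ of Hermitian matrices with
\begin{equation}\label{null}
 T_{j}=Q_{j}T_{j}Q_{j}\quad(1\le j\le n),\qquad
 \sum_{j=1}^{n}\phi_{r}(x_{j})T_{j}=0\quad(0\le r\le m).
\end{equation}
We write $\cE$ for the set of measures $\mu_{\bx,\bw}\in\cC$ with distinct
points, nonzero weights, and $\cN(\bx,\bw)=\{0\}$.
\end{definition}

The condition $\cN(\bx,\bw)=\{0\}$ is the \emph{constrained weak independence} of
the subspaces $\Ran W_{j}$ introduced in \cite[Definition 3.7]{BG}. (Non-Hermitian
$T_{j}$ are allowed there; taking real and imaginary parts shows that this makes
no difference.) Counting unknowns and equations in \eqref{null} shows that a
member of $\cE$ has $n\le\sum_{j}(\rank W_{j})^{2}\le(m+1)N^{2}$.

We first apply pairing to matrix measures.

\begin{proposition}\label{P:finite}
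Every $\mu\in\cC$ is the mean of a random measure $\xi$ with $n=2^{(m+1)N^{2}}$
atoms such that $\xi_{\omega}\in\cC$ for every $\omega$.
\end{proposition}

\begin{proof}
Put $\tau=N^{-1}\operatorname{tr}\mu$. By the Radon--Nikodym theorem
${\tt d}\mu=D\dd\tau$, where $D$ is a Borel function whose values are positive
semidefinite matrices of trace $N$. Apply Lemma \ref{L:pair} to the $(m+1)N^{2}$
real coordinates of the bounded Hermitian functions $\phi_{0}D,\dots,\phi_{m}D$,
and set ${\tt d}\xi_{\omega}=D\dd\rho_{\omega}$. Then $\xi$ has mean $\mu$, and
$\xi_{\omega}(\phi_{r})=\rho_{\omega}(\phi_{r}D)=\tau(\phi_{r}D)=\mu(\phi_{r})$.
\end{proof}

\begin{lemma}[Splitting]\label{L:split}
Suppose that $\mu_{\bx,\bw}\in\cC$ and $0\ne\bT\in\cN(\bx,\bw)$. Put
\[
 t_{\pm}=\sup\{t\ge0\colon W_{j}\pm tT_{j}\ge0\text{ for all }j\},\qquad
 \bw^{\pm}=\bw\pm t_{\pm}\bT .
\]
Then $0<t_{\pm}<\infty$, both measures $\mu_{\bx,\bw^{\pm}}$ lie in $\cC$, and
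\begin{equation}\label{split}
 \bw=\frac{t_{-}}{t_{+}+t_{-}}\,\bw^{+}+\frac{t_{+}}{t_{+}+t_{-}}\,\bw^{-},
 \qquad \sum_{j}\rank W_{j}^{\pm}<\sum_{j}\rank W_{j}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $W_{j}$ and $T_{j}$ as operators on $\Ran W_{j}$. There $W_{j}$ is
positive definite, so $t_{\pm}>0$. The $T_{j}$ sum to zero and are not all zero,
so they cannot all be positive semidefinite or all be negative semidefinite;
hence $t_{\pm}<\infty$. By \eqref{null}, adding a multiple of $\bT$ to $\bw$
preserves \eqref{constraints}. The identity in \eqref{split} is immediate.
Finally, for each sign some $W_{j}^{\pm}$ is singular on $\Ran W_{j}$, since
otherwise $t_{\pm}$ could be increased.
\end{proof}

We can now prove the decomposition on which the rest of the paper depends.

\begin{theorem}\label{T:decomp}
Let $X$ be a compact metric space. For each $\mu\in\cC$ there is a Borel
probability measure $\nu$ on $\cE$ such that
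\[
 \mu(f)=\int_{\cE}\sigma(f)\dd\nu(\sigma)\qquad\text{for all }f\in C(X).
\]
\end{theorem}

\begin{proof}
Take $\xi_{\omega}=\mu_{\bx(\omega),\bw(\omega)}$ from Proposition
\ref{P:finite}. Whenever several of the points $x_{j}(\omega)$ coincide, move all
of their weight to the first of them. This is a measurable operation, after which
the nonzero weights sit at distinct points.

If $\cN(\bx,\bw)\ne\{0\}$ at $\omega$, choose a nonzero $\bT$ in it and define
$t_{\pm}$ and $\bw^{\pm}$ by Lemma \ref{L:split}. Otherwise put $t_{\pm}=1$ and
$\bw^{\pm}=\bw$. These choices can be made measurably. Indeed,
$Q_{j}=\lim_{k}W_{j}^{1/k}$, so in a fixed real basis the system \eqref{null} has
a coefficient matrix $L$ that is measurable in $\omega$. Take for $\bT$ the first
nonzero column of $\lim_{k}(I+kL^{*}L)^{-1}$, the orthogonal projection onto
$\ker L$. Then $t_{\pm}$ is measurable too, since for $t\ge0$ the inequality
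$t_{\pm}\ge t$ means that $W_{j}\pm tT_{j}\ge0$ for all $j$.

Replace $\Omega$ by $\Omega\times\{+,-\}$, and assign to $(\omega,\pm)$ the
measure $\mu_{\bx,\bw^{\pm}}\in\cC$ and the probability
$t_{\mp}(t_{+}+t_{-})^{-1}\dd P(\omega)$. By \eqref{split} the mean is still
$\mu$. Zero weights remain zero, and the total rank $\sum_{j}\rank W_{j}$ drops
unless $\cN(\bx,\bw)=\{0\}$, in which case nothing changes. The total rank lies
between $1$ and $nN$. So after $nN$ rounds $\cN(\bx,\bw)=\{0\}$ everywhere, and
deleting the zero weights shows that $\xi_{\omega}\in\cE$ for every $\omega$.

Since $C(X)$ is separable, the Borel sets of $\cE$ are generated by the maps
$\sigma\mapsto\sigma(f)$, $f\in C(X)$. Thus $\omega\mapsto\xi_{\omega}$ is a
measurable map into $\cE$, and we take $\nu$ to be its distribution.
\end{proof}

The next result is not needed for Theorem \ref{T:main}. It recovers
\cite[Theorem 3.8]{BG} and explains the choice of $\cE$.

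\begin{corollary}\label{C:extreme}
For any compact Hausdorff space $X$, the set of extreme points of $\cC$ is $\cE$.
\end{corollary}

\begin{proof}
Let $\mu$ be extreme, and take $\xi$ from Proposition \ref{P:finite}. If
$0<P(A)<1$, the averages of $\xi$ over $A$ and over $\Omega\setminus A$ lie in
$\cC$ (they are regular, being dominated by multiples of $\mu$), and $\mu$ is a
proper convex combination of them. So both equal $\mu$. It follows that
$\xi_{\omega}(\Delta)=\mu(\Delta)$ almost surely, for each Borel set $\Delta$.
Among any $n+1$ disjoint Borel sets, one is therefore $\mu$-null. Hence the
regular measure $\mu$ has finite support, and Lemma \ref{L:split} forces
$\mu\in\cE$.

Conversely, suppose that $\mu_{\bx,\bw}\in\cE$ equals $t\mu'+(1-t)\mu''$ with
$\mu',\mu''\in\cC$ and $0<t<1$. From $0\le t\mu'\le\mu_{\bx,\bw}$ we get
$\mu'=\mu_{\bx,\bw'}$ with $W_{j}'=Q_{j}W_{j}'Q_{j}$. Then
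$\bw'-\bw\in\cN(\bx,\bw)=\{0\}$.
\end{proof}

\begin{remark}
When $N=m=1$ only the constraint $\mu(\phi_{1})=0$ needs to be restored, and no
splitting is required. Formula \eqref{pair}, with $P=\mu$, $\rho_{x}=\delta_{x}$
and $h=\phi_{1}$, then gives $\nu$ in closed form, apart from the point masses on
the zero set of $\phi_{1}$, which are left as they are. This covers scalar
functions on an annulus.
\end{remark}

\section{The Herglotz class of a finitely connected domain}\label{S:Herglotz}

From now on $\cR$ is a bounded planar domain whose boundary consists of $m+1$
disjoint smooth Jordan curves, and $t_{0}\in\cR$ is fixed. For a matrix $F$ we
write $\R F=(F+F^{*})/2$ and $\I F=(F-F^{*})/2i$. The normalized Herglotz class
$\cH^{N}(\cR)_{I}$ consists of the holomorphic functions
$F\colon\cR\to{\mathbb C}^{N\times N}$ with $\R F\ge0$ and $F(t_{0})=I$.

Let $\cP_{z}$ be the Poisson kernel, that is, the density of harmonic measure at
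$z$ with respect to harmonic measure at $t_{0}$. We use the following classical
facts (see \cite{Fisher} and \cite[Chapter 1]{AHR}). \emph{The function
$\cP_{z}(\zeta)$ is positive and continuous on $\cR\times\partial\cR$ and
harmonic in $z$, and $\cP_{t_{0}}=1$. Every nonnegative harmonic function on
$\cR$ equals $z\mapsto\mu(\cP_{z})$ for exactly one finite positive Borel measure
$\mu$ on $\partial\cR$.}

The kernel $k_{z}(\zeta)=2\,\partial\cP_{z}(\zeta)/\partial z$ is jointly
continuous and holomorphic in $z$. Choose closed curves
$\gamma_{1},\dots,\gamma_{m}$ forming a homology basis of $\cR$, and for each
$z\in\cR$ a path in $\cR$ from $t_{0}$ to $z$. Define continuous functions on
$\partial\cR$ by
\begin{equation}\label{phiK}
 \phi_{r}(\zeta)=\frac1i\int_{\gamma_{r}}k_{u}(\zeta)\dd u,\qquad
 K_{z}(\zeta)=1+\int_{t_{0}}^{z}k_{u}(\zeta)\dd u .
\end{equation}
The $\phi_{r}$ are real, because the real part of $k_{u}(\zeta)\dd u$ is the
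exact differential of $u\mapsto\cP_{u}(\zeta)$. Let $\cC$ and $\cE$ be the sets
of Section \ref{S:measures} for $X=\partial\cR$ and these $\phi_{r}$, and put
\[
 \TR=\cE .
\]
The following correspondence is standard \cite{AHR,DM,BG}. We include a proof to
exhibit the continuous dependence on the measure.

\begin{proposition}\label{P:Poisson}
For $\mu\in\cC$ the function $F_{\mu}(z)=\mu(K_{z})$ lies in $\cH^{N}(\cR)_{I}$
and has $\R F_{\mu}(z)=\mu(\cP_{z})$. Every member of $\cH^{N}(\cR)_{I}$ is of
this form.
\end{proposition}

\begin{proof}
Let $\mu$ be a Hermitian matrix measure and $U(z)=\mu(\cP_{z})$. A holomorphic
function $F$ has real part $U$ exactly when $\R F(t_{0})=U(t_{0})$ and
$F'(z)=2\,\partial U/\partial z=\mu(k_{z})$. The periods of $\mu(k_{z})\dd z$ are
$i\mu(\phi_{r})$. Hence such an $F$ exists exactly when
$\mu(\phi_{1})=\dots=\mu(\phi_{m})=0$. For $\mu\in\cC$ we have $U\ge0$ and
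$U(t_{0})=I$, and the solution with $F(t_{0})=I$ is $F_{\mu}$.

Conversely, let $F\in\cH^{N}(\cR)_{I}$. For each $v\in{\mathbb C}^{N}$ the
function $v^{*}(\R F)v$ is the Poisson integral of a positive measure $\mu_{v}$.
By polarization $\R F(z)=\mu(\cP_{z})$ for a matrix measure $\mu$. Uniqueness of
the representing measure extends by linearity to complex measures, so
$v^{*}\mu v=\mu_{v}$ and $\mu$ is positive. Also
$\mu(\phi_{0})=\R F(t_{0})=I$. By the first paragraph $\mu\in\cC$ and $F=F_{\mu}$.
\end{proof}

\begin{remark}
In \cite{BG} the side constraints come from a basis of an annihilator rather than
from periods. In both cases they hold for a real measure exactly when its Poisson
integral has a single-valued conjugate. The two families of functions therefore
have the same real span, and $\cC$ and $\cE$ depend only on this span. So $\TR$
is the parameter space of \cite{BG}, with the same topology, once a pair
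$(\bx,\bw)$ is identified with $\sigma=\mu_{\bx,\bw}$; and $F_{\sigma}$ is the
function called $F_{\bx,\bw}$ there.
\end{remark}

We arrive at the integral representation of \cite[Theorem 4.5]{BG}.

\begin{theorem}\label{T:Herglotz}
For each $F\in\cH^{N}(\cR)_{I}$ there is a Borel probability measure $\nu$ on
$\TR$ such that
\[
 F(z)=\int_{\TR}F_{\sigma}(z)\dd\nu(\sigma)\qquad(z\in\cR).
\]
For fixed $z$ the integrand is bounded and continuous in $\sigma$.
\end{theorem}

\begin{proof}
Write $F=F_{\mu}$ and apply Theorem \ref{T:decomp} with $f=K_{z}$. The function
$\sigma\mapsto\sigma(K_{z})$ is weak-$*$ continuous, and its norm is at most
$N\|K_{z}\|_{\infty}$ because the weights of $\sigma$ have total trace $N$.
\end{proof}

\section{The Schur class of a finitely connected domain}\label{S:Schur}

For $\sigma\in\TR$ the matrix $I+F_{\sigma}(z)$ has real part at least $I$, so it
is invertible. The test functions of Theorem \ref{T:main} are
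\[
 S_{\sigma}=(I+F_{\sigma})^{-1}(F_{\sigma}-I).
\]
We need one identity. If two matrix functions $F$ and $S$ satisfy $(I+F)S=F-I$,
then expanding the right side below gives
\begin{equation}\label{Cayley}
 2\bigl(F(z)+F(w)^{*}\bigr)
 =\bigl(I+F(z)\bigr)\bigl(I-S(z)S(w)^{*}\bigr)\bigl(I+F(w)^{*}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $F=2(I-S)^{-1}-I$. Then $(I+F)S=F-I$ and $(I+F)^{-1}=\frac12(I-S)$, and
\eqref{Cayley} with $w=z$ shows that $\R F(z)$ is positive definite. Set
\[
 A=\bigl(\R F(t_{0})\bigr)^{1/2},\qquad
 G=A^{-1}\bigl(F-i\I F(t_{0})\bigr)A^{-1}.
\]
Then $G\in\cH^{N}(\cR)_{I}$ and $F(z)+F(w)^{*}=A\bigl(G(z)+G(w)^{*}\bigr)A$, so
\eqref{Cayley} becomes
\[
 I-S(z)S(w)^{*}
 =\tfrac12\bigl(I-S(z)\bigr)A\bigl(G(z)+G(w)^{*}\bigr)A\bigl(I-S(w)^{*}\bigr).
\]
Let $\nu$ represent $G$ as in Theorem \ref{T:Herglotz}. Applying \eqref{Cayley}
to each pair $F_{\sigma}$, $S_{\sigma}$ gives
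\[
 G(z)+G(w)^{*}=\frac12\int_{\TR}\bigl(I+F_{\sigma}(z)\bigr)
 \bigl(I-S_{\sigma}(z)S_{\sigma}(w)^{*}\bigr)
 \bigl(I+F_{\sigma}(w)^{*}\bigr)\dd\nu(\sigma).
\]
The last two formulas combine to give \eqref{Agler} with
\[
 H_{\sigma}(z)=\tfrac12\bigl(I-S(z)\bigr)A\bigl(I+F_{\sigma}(z)\bigr).
\]
This function is holomorphic in $z$, and by Theorem \ref{T:Herglotz} it is
bounded and continuous in $\sigma$ for each $z$.
\end{proof}

\end{document}
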